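\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbf E}
\newcommand{\sz}{\operatorname{sz}}
\renewcommand{\Re}{\operatorname{Re}}
\def\sumfund{\sideset{}{^\flat}\sum}

\title[Sign changes under a weak density hypothesis]{Sign changes of half-integral weight Fourier coefficients under a weak density hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a Hecke cusp form in Kohnen's plus space of level $4$, with real Fourier coefficients $c(n)$ and Shimura lift $f$. Lester and Radziwi\l\l{} deduced from the Generalized Riemann Hypothesis that $c(n)$ has $\gg X$ sign changes along the fundamental discriminants of size $X$.

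We obtain the same conclusion from a zero density estimate of Selberg's type for the quadratic twists of $f$, with any exponent larger than $2/3$. The density hypothesis corresponds to the exponent $2$. Only zeros within $O(1/\log X)$ of the central point are involved.

Unconditionally, we show that the number of sign changes can be $o(X)$ only if a positive proportion of the twists violate the Riemann Hypothesis and almost all of the twists have a zero within $o(1/\log X)$ of the central point.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$ and a Hecke cusp form
\[
g(z)=\sum_{n\ge1}c(n)n^{\frac{k-1/2}{2}}e(nz)
\]
in the Kohnen space $S^+_{k+1/2}$ of level $4$, scaled to have real coefficients. Let $f$ be the corresponding eigenform of weight $2k$ and level $1$, with normalized Hecke eigenvalues $\lambda(n)$. By Waldspurger's theorem, in the form given by Kohnen and Zagier \cite{KZ}, there is a constant $C_g>0$ with
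\begin{equation}\label{eq:KZ}
c(|d|)^2=C_g\,L(\tfrac12,f\otimes\chi_d)
\end{equation}
for all fundamental discriminants $d$ of sign $(-1)^k$. This formula leaves the sign of $c(|d|)$ undetermined.

Let $\mathbb N^\flat$ be the set of integers $8m$ with $m>0$ odd and square-free, and let $\mathcal D(X)$ be the set of $d$ with $(-1)^kd\in\mathbb N^\flat\cap[X,2X]$. We write $\mathcal S(X)$ for the number of sign changes of $c(n)$ along $\mathbb N^\flat\cap[X,2X]$, vanishing terms being omitted.

The study of these signs was promoted by Bruinier-Kohnen \cite{BK}, and Jiang-Lau-L\"u-Royer-Wu \cite{JLLRW} found $\gg X^{2/9-\varepsilon}$ sign changes along the square-free integers. Lester and Radziwi\l\l{} \cite{LR} proved that $\mathcal S(X)\gg X^{1-\varepsilon}$, and that $\mathcal S(X)\gg X$ under the Generalized Riemann Hypothesis (GRH). Their unconditional bound was carried over to more general forms by J\"a\"asaari-Lester-Saha \cite{JLS} and Das-Sarkar \cite{DS}. To our knowledge the true order of magnitude has so far been reached only under GRH.

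We show that a weak density estimate for the lowest zeros is enough. Let $\mathcal N(X;A,T)$ be the number of pairs $(d,\rho)$ with $d\in\mathcal D(X)$ and
\[
L(\rho,f\otimes\chi_d)=0,\qquad \Re\rho\ge\frac12+\frac{A}{\log X},\qquad \Big|\rho-\frac12\Big|\le\frac{T}{\log X}.
\]

\begin{theorem}\label{thm:main}
Suppose that there are constants $\theta>2/3$ and $C$ such that for all fixed $A,T\ge1$
\begin{equation}\label{eq:hyp}
\limsup_{X\to\infty}\frac{\mathcal N(X;A,T)}{X}\le C\,Te^{-\theta A}.
\end{equation}
Then $\mathcal S(X)\gg X$ for all large $X$. In particular, each sign is taken by $c(n)$ for a positive proportion of $n\in\mathbb N^\flat$.
\end{theorem}

Let $N_d(\sigma,H)$ count the zeros of $L(s,f\otimes\chi_d)$ with real part at least $\sigma$ and height at most $H\le1$. A density theorem of Selberg's type for our family would read
\[
\sum_{d\in\mathcal D(X)}N_d(\sigma,H)\ll X^{1-\theta(\sigma-1/2)}H\log X\qquad\Big(\sigma-\tfrac12,\ H\ge\frac1{\log X}\Big).
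\]
Hypothesis \eqref{eq:hyp} asks only for the case in which $\sigma-\frac12$ and $H$ are $O(1/\log X)$. GRH gives every $\theta$, and the density hypothesis corresponds to $\theta=2$. Estimates of this shape are theorems for other families \cite{Selberg,KM}. For the present family, classical zero detection and Heath-Brown's large sieve \cite{HB} give $\theta=1$, but with an extra factor $X^\varepsilon$ which we cannot afford. Note that \eqref{eq:hyp} allows a positive proportion of the low zeros to lie off the critical line.

\subsection{Unconditional results}

Theorem \ref{thm:main} is a consequence of the following alternative.

\begin{theorem}\label{thm:alt}
Let $0<\varepsilon<\frac12$, let $T$ be large in terms of $g,\varepsilon$, and let $X$ be large in terms of $g,\varepsilon,T$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $\mathcal S(X)\ge X/T^2$.
\item[(b)] $\mathcal N(X;(\frac12-\varepsilon)\log T,T)\ge XT^{2/3-\varepsilon}$, and at least $XT^{-1/3-\varepsilon}$ different $d$ occur among the pairs counted.
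\end{itemize}
\end{theorem}

Fixing $T$, we find an $\eta>0$ with the following property: $\mathcal S(X)\ge\eta X$ as soon as $X$ is large and all but $\eta X$ of the twists satisfy the Riemann Hypothesis in the disc $|s-\frac12|\le1/(\eta\log X)$. Our last criterion makes no reference to the critical line.

\begin{theorem}\label{thm:disc}
For every $0<\eta<1$ there is an $\eta'>0$ such that the following holds for all large $X$. If $L(s,f\otimes\chi_d)$ has no zero in $|s-\frac12|\le\eta/\log X$ for at least $\eta X$ of the $d\in\mathcal D(X)$, then $\mathcal S(X)\ge\eta'X$.
\end{theorem}

The statement one would most like is $\mathcal S(X)\gg X$ with no hypothesis, and we have not been able to prove it. For our method the missing input is that $L(\frac12,f\otimes\chi_d)$ has its expected size a positive proportion of the time. The algebraic non-vanishing theorems now available for elliptic curves (see \cite{BT}) give no such information.

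\subsection{Main Estimates}

In \cite{LR}, GRH is used to bound a mollified second moment of $L(\frac12,f\otimes\chi_d)$. We avoid this moment by working with the \emph{difference} between two values of the completed $L$-function. Put $\cL=\log X$ and
\[
\gamma(s)=(2\pi)^{-s}\frac{\Gamma(k+s)}{\Gamma(k)},\qquad \xi_d(s)=|d|^s\gamma(s)L(\tfrac12+s,f\otimes\chi_d).
\]
For $(-1)^kd>0$ the function $\xi_d$ is entire, even, and real on the real axis. Fix an integer $R\ge100$, let $h$ be a large integer, and set
\[
B=e^h,\qquad T=B^R,\qquad K=B^{(R-1)/6},\qquad J=(R+1)h.
\]
Let $t\in[T/4,T/2]$. All that follows holds when $h$ is large in terms of $g,R$, and $X$ is large in terms of all the other parameters. Implied constants may depend on $g$, $R$ and fixed exponents and test functions, but not on $h,t,X$.

In \eqref{eq:Mdef} and \eqref{eq:Wdef} we define a mollifier $M(d)>0$, independent of $t$, and a weight $0<W(d)\le1$, which depends on $t$. Put
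\[
F_d(z)=\frac{M(d)}{K}\,\xi_d\Big(\frac z\cL\Big),\qquad G_d(z)=F_d(z)-F_d(0),
\]
so that $F_d(0)\ge0$ by \eqref{eq:KZ}, and write
\[
\langle Q\rangle=\frac1X\sum_{d\in\mathcal D(X)}Q(d),\qquad \langle Q\rangle_*=K^2\langle WQ\rangle .
\]
The following four propositions are unconditional.

\begin{proposition}\label{prop:large}
We have $\langle 1_{|G_d(it)|\ge1/B}\rangle_*\ge B^{-10}$.
\end{proposition}

\begin{proposition}\label{prop:flat}
For $|z-it|\le B$ we have $\langle|F_d'(z)|\rangle_*\le B^5T^{-1/2}e^{(1+2/R)|\Re z|}$.
\end{proposition}

\begin{proposition}\label{prop:growth}
All but at most $X/T$ of the $d\in\mathcal D(X)$ satisfy
\[
|G_d(z)|\le T^5e^{2|\Re z|}\quad\text{for all }|z|\le T,\qquad\text{and}\qquad|G_d(B/4+it)|\ge e^{B/5}.
\]
\end{proposition}

\begin{proposition}\label{prop:signs}
Let $\eta\in[T^{-1/2},1]$ and $\delta\in(0,1]$ be independent of $X$. If $F_d(0)\ge\delta$ for at least $\eta X$ of the $d\in\mathcal D(X)$, then $\mathcal S(X)\gg\eta^3\delta X$.
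\end{proposition}

The weight $W$ selects a set of discriminants of density about $T^{-1/3}$ on which a short Euler product is $T^{1/2}$ times larger at the central point than at height $t/\cL$. On this set $G_d(it)$ is often as large as $F_d(0)$ ought to be. If $F_d(0)$ is in fact small, then $F_d$ is nearly constant around $it$, and its zeros are pushed out to distance about $\frac12\log T$ from the imaginary axis. The exponent $\frac23$ is the ratio of $\frac13$ to $\frac12$.

Our mollifier is of the type used by Radziwi\l\l-Soundararajan \cite{RS} and in \cite{LR}; see also Harper \cite{Harper}. The series for $G_d$ has a weight which vanishes at the square root of the conductor. We cut it into pieces, mollify the longer pieces by shorter Euler products, and compare each piece with a random model. This device is taken from \cite{OAI}, where it is applied to derivatives of large order. We also rely on the mean value theorem of Li \cite{Li}, and on the short interval estimate of \cite{LR}.

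\section{The Proofs of Theorems \ref{thm:main}, \ref{thm:alt} and \ref{thm:disc}}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Take $R=\lceil100/\varepsilon\rceil$. Every large $T$ exceeds a number of the form $e^{Rh}$ by a factor at most $e^R$. It therefore suffices to treat $T=e^{Rh}$, with $\varepsilon/2$ in place of $\varepsilon$.

Put $\eta=K^{-2}B^{-11}\ge T^{-1/3}B^{-11}$. If $F_d(0)\ge B^{-2}$ for at least $\eta X$ discriminants, then Proposition \ref{prop:signs} gives $\mathcal S(X)\gg XT^{-1}B^{-35}$, and (a) holds. Suppose that this is not the case. Fix $t$ and let
\[
A=\tfrac12\log T-25h,\qquad\mathcal R=\{z:|z-it|\le B/2,\ |\Re z|\le A\}.
\]
At points within distance $1$ of $\mathcal R$, Proposition \ref{prop:flat} gives $\langle|F_d'(z)|\rangle_*\ll B^{-19}$. By the mean value property, $\max_{\mathcal R}|F_d'|$ is at most the integral of $|F_d'|$ over these points. As $\mathcal R$ is convex, we get
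\[
\Big\langle\max_{z\in\mathcal R}|F_d(z)-F_d(it)|\Big\rangle_*\ll B^{-16}.
\]
By Markov's inequality and Proposition \ref{prop:large}, the set of $d$ with
\[
|G_d(it)|\ge B^{-1},\qquad\max_{z\in\mathcal R}|F_d(z)-F_d(it)|\le B^{-2}
\]
has mass at least $\frac12B^{-10}$ for $\langle\cdot\rangle_*$. Since $W\le1$, it has at least $\frac12B\eta X$ elements. Discard those with $F_d(0)\ge B^{-2}$, and the exceptions to Proposition \ref{prop:growth}. At least $\eta X$ discriminants remain.

For each of these, $1/(2B)\le|F_d(it)|\le2T^5$ and $|F_d(z)/F_d(it)-1|\le\frac12$ on $\mathcal R$. On the unit disc the function $\Phi(w)=F_d(it+Bw/2)/F_d(it)$ satisfies
\[
\Phi(0)=1,\qquad|\Phi(w)|\le e^{2B},\qquad|\Phi(\tfrac12)|\ge e^{B/6}.
\]
Suppose that $\Phi$ has no zero in $|w|<1$. Then $B^{-1}\log\Phi$ lies in the compact family of holomorphic functions on the disc which vanish at $0$ and have real part at most $2$. It is $O(1/B)$ on the vertical diameter, and has modulus at least $\frac16$ at $w=\frac12$. By compactness and the identity theorem, this is impossible once $B$ exceeds an absolute constant.

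Hence $F_d$ has a zero with $|z-it|<B/2$, and this zero lies outside $\mathcal R$. By the symmetry $z\mapsto-\bar z$ we may take $\Re z>A$. Now let $t$ run through at least $T/(4B)$ points of $[T/4,T/2]$ spaced $B$ apart. The discs are disjoint and lie in $|z|\le T$, so
\[
\mathcal N(X;A,T)\ge\frac{\eta XT}{4B}\ge XT^{2/3-12/R}.
\]
Since $A=(\frac12-\frac{25}R)\log T$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\theta>\frac23$, we can choose $\varepsilon$ with $1-\theta(\frac12-\varepsilon)<\frac23-\varepsilon$. For a large fixed $T$, hypothesis \eqref{eq:hyp} then rules out (b) for all large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Take $R=100$ and $t=T/4$, with $h$ so large that $T^{-1/2}\le\eta/2$. Consider the holomorphic functions $F$ on $|z|<T$ which have no zero in $|z|\le\eta$ and satisfy
\[
|F(z)-F(0)|\le T^5e^{2T},\qquad|F(B/4+it)-F(0)|\ge1.
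\]
By the theorems of Montel and Hurwitz, $|F(0)|\ge\delta$ throughout this family, for some $\delta=\delta(\eta,T)\in(0,1]$. By Proposition \ref{prop:growth} the family contains $F_d$ for at least $\eta X/2$ discriminants. Now apply Proposition \ref{prop:signs}.
\end{proof}

\section{Upper bounds for mollified moments}

\subsection{Preliminary results}

By a \emph{character} we mean a completely multiplicative $\chi:\mathbb N\to\{0,\pm1\}$ with $\chi(2)=0$. A function of $\chi$ is viewed as a function of $d$ by taking $\chi=\chi_d$. A \emph{polynomial} is a finite sum $Q=\sum q_n\chi(n)$ over odd $n$. Its \emph{size} is $\sz(Q)=\sum|q_n|n^2$, which is subadditive and submultiplicative. We write $Q\ge0$ if $Q$ is non-negative at every character.

We use two random characters. In both, the values $\chi(p)$ at odd primes are independent and symmetric. The probability that $\chi(p)=0$ is $1/p$ in the first model, with expectation $\E$, and $1/(p+1)$ in the second, with expectation $\E^\flat$. We write $\|\cdot\|_q$ for the $L^q$ norm in either model.

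Let $\mathcal V(x)=(2\pi x)^ke^{-2\pi x}/\Gamma(k)$, whose Mellin transform is $\gamma(s)$. Put
\begin{equation}\label{eq:S}
Z(s)=\sum_n\frac{\lambda(n)\chi(n)}{n^{1/2+s}},\quad
S_\chi(N)=\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}\mathcal V\Big(\frac nN\Big)=\frac1{2\pi i}\int_{(1)}\gamma(s)Z(s)N^s\,ds .
\end{equation}
Note that $S_\chi(N)\ll e^{-1/N}$ for $N\le1$. By the functional equation, $\Theta_d(u)=S_{\chi_d}(|d|e^{-u})$ is even in $u$, and $\xi_d(s)=\int_{\mathbb R}\Theta_d(u)e^{us}\,du$. Therefore
\begin{equation}\label{eq:G}
G_d(z)=\frac MK\int_0^\infty\Theta_d(u)\kappa_z(u)\,du,\qquad\kappa_z(u)=e^{uz/\cL}+e^{-uz/\cL}-2.
\end{equation}
The double zero of $\kappa_z$ at $u=0$ is what makes $G_d$ accessible.

\begin{lemma}[Li]\label{lem:Li}
For $u\ge0$ we have $\langle\Theta_d(u)^2\rangle\ll1$. For $U\ge1$, $\frac12\le\sigma\le1$ and real $y$,
\[
\sumfund_{|d|\le U}|L(\sigma+iy,f\otimes\chi_d)|^2\ll U(\log3U)^{O(1)}(1+|y|)^{O(1)},
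\]
where the sum is over fundamental discriminants.
\end{lemma}

\begin{proof}
Proposition 3.2 of \cite{Li} states that for $U,N\ge1$
\[
\sumfund_{U\le|d|<2U}\Big|\sum_n\frac{\lambda(n)\chi_d(n)}{n^{1/2+iy}}\,\mathcal G\Big(\frac nN\Big)\Big|^2\ll(1+|y|)^2\big(U+N\log(2+N/U)\big),
\]
where $\mathcal G$ is a fixed smooth function supported on $[\frac34,2]$ whose dyadic dilates form a partition of unity. Insert this partition in $\Theta_d(u)$ and separate $n$ from $d$ by Mellin inversion. The piece $n\asymp N$ has root mean square $\ll w^ke^{-w}(1+w)$, where $w=Ne^u/X$, and the sum over dyadic $N$ is bounded. The same treatment of the approximate functional equation \cite[Theorem 5.3]{IK} gives the second bound.
\end{proof}

The next lemma is a variant of computations in \cite{SY,Li,OAI}.

\begin{lemma}\label{lem:poisson}
Let $\phi$ be a Schwartz function, $b\in\{0,1,2\}$, $Y\ge1$ and $0<N_j\le X^2$. For odd $n_0\ge1$ put $\mathcal A(\chi)=\chi(n_0)S_\chi(N_1)\cdots S_\chi(N_b)$. Then
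\[
\sum_{m\text{ odd}}\phi\Big(\frac mY\Big)\mathcal A(\chi_{8m})=\frac Y2\,\E\mathcal A\int_{\mathbb R}\phi+O\big(n_0^2(N_1\cdots N_b)^{1/2}\cL^{O(1)}\big).
\]
\end{lemma}

\begin{proof}
For odd $n$, Soundararajan \cite[Lemmas 2.3 and 2.6]{Sound} shows that
\[
\sum_{m\text{ odd}}\Big(\frac{8m}n\Big)\phi\Big(\frac mY\Big)=\frac Y{2n}\sum_{\nu\in\mathbb Z}(-1)^\nu\tau_\nu(n)\check\phi\Big(\frac{\nu Y}{2n}\Big),
\]
where $\check\phi(y)=\int(\cos+\sin)(2\pi xy)\phi(x)\,dx$. The Gauss sum $\tau_\nu$ is multiplicative, with $|\tau_\nu(n)|\le n$, $\tau_0(n)=n\,\E\chi(n)$ and $\tau_\nu(p)=(\frac\nu p)\sqrt p$. If $p^a\|\nu$ then $\tau_\nu(p^{a'})=0$ for $a'\ge a+2$, and if $p\|\nu$ then $\tau_\nu(p^2)=-p$. Take $n=n_0n_1\cdots n_b$. The term $\nu=0$ is the main term.

Let $\nu=\nu_1\nu_2^2\ne0$ with $\nu_1$ square-free, let $\nu^*$ be the discriminant of $\mathbb Q(\sqrt\nu)$, and put $U=2n_0N_1\cdots N_b/Y$. By partial integration, the Mellin transform $\mathcal H(s_1,\dots,s_b)$ of $\check\phi(\nu/(Ux_1\cdots x_b))\prod_j\mathcal V(x_j)$ satisfies
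\[
\mathcal H\ll_C(1+|\nu|/U)^{-3}\prod_j(1+|s_j|)^{-C}\qquad(-1\le\Re s_j\le2).
\]
The contribution of $\nu$ is $\pm Y/(2n_0)$ times the inverse Mellin integral of
\[
\mathcal H\prod_jN_j^{s_j}\cdot\sum_{n_1,\dots,n_b\text{ odd}}\tau_\nu(n_0n_1\cdots n_b)\prod_j\frac{\lambda(n_j)}{n_j^{3/2+s_j}}.
\]
Write the series as $\prod_jL(1+s_j,f\otimes\chi_{\nu^*})$ times an Euler product, and let $\Re s_j\ge-\frac12+1/\cL$. By the listed properties of $\tau_\nu$, the factor of this product at $p\nmid2n_0\nu_2$ is $1+O(p^{-1-2/\cL})$. At any other prime it is $\ll p^{v_p(n_0)}(v_p(\nu_2)+1)^4$. So the product is holomorphic and $\ll\cL^{O(1)}n_0^{3/2}\nu_2^{1/2}$.

Move the contours to $\Re s_j=-\frac12+1/\cL$. Sum over $\nu_1$ in dyadic ranges using Cauchy-Schwarz and Lemma \ref{lem:Li}. The total from $\nu\ne0$ is
\[
\ll\frac{Yn_0^{1/2}\cL^{O(1)}}{(N_1\cdots N_b)^{1/2}}\sum_{\nu_2\ge1}\nu_2^{1/2}\frac U{\nu_2^2}\big(\log(3+U)\big)^{O(1)}\ll n_0^2(N_1\cdots N_b)^{1/2}\cL^{O(1)}.\qedhere
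\]
\end{proof}

For a non-negative function of $\chi$ we may drop the square-free condition, insert a smooth majorant and apply the lemma. In particular
\begin{equation}\label{eq:transfer}
\langle Q\rangle\ll\E Q+X^{-1/3}\qquad\text{if }Q\ge0\text{ and }\sz(Q)\le X^{1/2}.
\end{equation}

\subsection{The mollifier and the weight}

The prime number theorems for $\zeta(s)$ and $L(s,\operatorname{sym}^2f)$ \cite[Chapter 5]{IK} and partial summation give, for $\Re s\ge0$, $|s|\le10$ and $2\le y\le y'$,
\begin{equation}\label{eq:PNT}
\sum_{y<p\le y'}\frac{\lambda(p)^2}{p^{1+s}}=\int_{\log y}^{\log y'}e^{-sv}\frac{dv}v+O\Big(\frac1{\log y}\Big),
\end{equation}
and the same holds with $1$ in place of $\lambda(p)^2$. For $\Re s\ge0$ the logarithm of the Euler factor of $Z(s)$ at an odd prime is exactly $a_p(s)\chi(p)+b_p(s)\chi(p^2)$, where
\[
a_p(s)=\frac{\lambda(p)}{p^{1/2+s}}+O(p^{-3/2}),\qquad b_p(s)=\frac{\lambda(p)^2-2}{2p^{1+2s}}+O(p^{-2}).
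\]
Let $y_j=X^{e^{-j}}$. For $1\le j\le l\le\infty$ let $P_{j,l}(s)$ be the sum of these logarithms over the odd primes in $(y_l,y_j]$, and put $Z_j(s)=\exp P_{j,\infty}(s)$.

\begin{lemma}\label{lem:euler}
Fix $q\ge1$ and let $\Re s,\Re s'\ge0$. The following hold in both models.
\begin{itemize}
\item[(i)] $\|e^{\pm P_{j,l}(s)}\|_q\ll e^{O(l-j)}$ and $\|Z_j(s)/Z_j(s')\|_q\ll(2+|s-s'|\log y_j)^{O(1)}$.
\item[(ii)] $\|e^{\pm P_{j,l}(0)}\|_q\ll\min(e^{l-j},\cL)^{(q\mp1)/2}$ and $\|e^{P_{j,l}(0)}\|_1\asymp1$.
\item[(iii)] $Z(s)$ is a holomorphic $L^2$-valued function on $\Re s>0$, and
\[
\|Z(s)/Z_j(s)-1\|_2^2\ll\exp\Big(O\Big(\sum_{p>y_j}p^{-1-2\Re s}\Big)\Big)-1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For real $a\ll p^{-1/2}$ and $b\ll p^{-1}$, the mean of $e^{a\chi(p)+b\chi(p^2)}$ is $\exp(a^2/2+b+O(p^{-2}))$. Together with independence and \eqref{eq:PNT} this gives (ii). It also gives (i), since
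\[
\sum_{p\le y}\frac{\min(1,|s-s'|\log p)}p\ll\log(2+|s-s'|\log y).
\]
Each Euler factor has mean and mean square $1+O(p^{-1-2\Re s})$. This gives the bound in (iii) for finite products, and hence locally uniform convergence in $L^2$.
\end{proof}

Let $E_{2n}(x)=\sum_{m\le2n}x^m/m!$. The derivative of $E_{2n}(x)E_{2n}(-x)$ is $(E_{2n}(x)-E_{2n}(-x))x^{2n}/(2n)!$, which has the sign of $x$. So for real $x$
\begin{equation}\label{eq:Epos}
E_{2n}(x)E_{2n}(-x)\ge1,\qquad E_{2n}(x)>0.
\end{equation}
For $|a|\le1$ define
\begin{equation}\label{eq:Mdef}
M_j(s,a)=\prod_{n\ge j}E_{2n^2}\big(-aP_{n,n+1}(s)\big),\qquad M_j=M_j(0,1),\qquad M=M_J.
\end{equation}
These are polynomials, and $\log\sz(M_j(s,a))\ll j^2\log y_j$.

\begin{lemma}\label{lem:trunc}
For fixed $q\ge1$, and for $|a|\le1$ and $\Re s\ge0$,
\[
\Big\|e^{aP_{j,l}(s)}\prod_{j\le n<l}E_{2n^2}\big(-aP_{n,n+1}(s)\big)-1\Big\|_q\ll e^{-j^2}.
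\]
\end{lemma}

\begin{proof}
Taylor's theorem and $|x|^m/m!\le e^{e|x|-m}$ give $|e^xE_{2n^2}(-x)-1|\le e^{5|x|-2n^2}$. Since $\sum1/p\ll1$ on each block, $\|e^{5|P_{n,n+1}(s)|}\|_q\ll1$. The blocks are independent, so the norm in question is at most $\prod_{n\ge j}(1+O(e^{-2n^2}))-1$.
\end{proof}

Put $\alpha=it/\cL$. For $1\le r\le R-1$ let $U_r=P_{rh,(r+1)h}(0)$ and $V_r=\Re P_{rh,(r+1)h}(\alpha)$, and define
\begin{equation}\label{eq:Wdef}
W_r=\exp\big(-(U_r-h/6)^2-(V_r+h/3)^2\big),\qquad W=\prod_{r=1}^{R-1}W_r.
\end{equation}
We need a polynomial majorant for $W$. In the formula
\[
e^{-x^2}=\frac1{2\sqrt\pi}\int_{\mathbb R}e^{-y^2/4}\cos(xy)\,dy
\]
replace the cosine by its Taylor polynomial of degree $D=4h^5$ when $|y|\le h$, and by $1$ when $|y|>h$. As $4\mid D$, the resulting polynomial $\Pi$ satisfies
\[
0\le\Pi(x)-e^{-x^2}\le\epsilon(x):=e^{-h^2/4}+(hx)^D/D!.
\]
Put $W_r^+=\Pi(U_r-h/6)\Pi(V_r+h/3)\ge W_r$ and $W^+=\prod_rW_r^+$. Then $\log\sz(W_r^+)\ll h^5\log y_{rh}$. Thus, for large $h$, a product of boundedly many factors $W_r^+$ and $M_j(s,a)$ with $j\ge h/3$ has size at most $X^{1/100}$.

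\begin{lemma}\label{lem:weight}
For fixed $q\ge1$ and fixed real $a,b$ we have, in both models,
\begin{equation}\label{eq:Wmom}
\|W_r^+e^{aU_r+bV_r}\|_q\asymp(h^{-1}B^{-1/3})^{1/q}B^{a/6-b/3}.
\end{equation}
Moreover $\langle(W^+-W)^2\rangle\ll e^{-h^2/2}$ and $\langle1\rangle_*\le1$.
\end{lemma}

\begin{proof}
Let $X\to\infty$. The computation in Lemma \ref{lem:euler} shows that $(U_r,V_r)$ converges, with all exponential moments, to a Gaussian vector. Its means are the integrals of $-\frac12$ and $-\frac12\cos2tv$ against $dv/v$ over $[B^{-r-1},B^{-r}]$. Its variances and covariance are the integrals of $1$, $\cos^2tv$ and $\cos tv$. Since $tB^{-r-1}\ge\frac14$, the means are $-h/2$ and $O(1)$, the variances are $h$ and $h/2+O(1)$, and the covariance is $O(1)$. The density at $(h/6+u,-h/3+v)$ is therefore
\[
h^{-1}\exp\Big(-\frac{2h}9-\frac h9+O\Big(1+|u|+|v|+\frac{u^2+v^2}h\Big)\Big).
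\]
This proves \eqref{eq:Wmom} with $W_r$ in place of $W_r^+$.

If $x$ is $U_r-h/6$ or $V_r+h/3$, then $\|x\|_{qD}\ll h+\sqrt{hD}\ll h^3$. Hence
\[
\|\epsilon(x)\|_q\le e^{-h^2/4}+O(1/h)^D\ll e^{-h^2/4},
\]
and \eqref{eq:Wmom} follows by H\"older's inequality. We have $0\le W^+-W\le\prod_x(1+\epsilon(x))-1$, and \eqref{eq:transfer} applies to the square of the right-hand side. Finally $\langle1\rangle_*\le K^2\langle W^+\rangle\ll h^{1-R}$, by \eqref{eq:transfer}, independence and \eqref{eq:Wmom}.
\end{proof}

\subsection{A mean square estimate}

\begin{lemma}\label{lem:ms}
Let $l\ge1$ and $\Delta=\log y_l$, and suppose that $\cL^{1/20}\le\Delta\le H\le2\cL$. Let $\psi$ be smooth and supported in $[H/10,H]$, with $\psi^{(n)}\ll_n\Delta^{-n}$ for $n\ge0$. Let $Q\ge0$ be a polynomial involving only primes $p\le y_l$, with $\sz(Q)\le e^{H/20}$. Then for $\beta\in\{0,\pm\alpha\}$ and fixed $q>1$
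\[
\Big\langle Q\,\Big|\int\Theta_d(u)\psi(u)e^{\beta u}\,du\Big|^2\Big\rangle\ll l\Big(\frac H\Delta\Big)^2\big\|Q|Z_l(\beta)|^2\big\|_q+\frac1\cL.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A(x)=\int S_\chi(Xe^{-v})\psi(v+x)e^{\beta v}\,dv$. The integral in the lemma has modulus $|\mathcal A(x)|$ with $x=\log(|d|/X)\in[0,1]$. Its square is thus at most $2\int_0^1(|\mathcal A|^2+|\mathcal A'|^2)\,dx$. As $\psi'$ satisfies the same hypotheses as $\psi$, it suffices to bound $\langle Q|\mathcal A|^2\rangle$ for a fixed $x$. By positivity and Lemma \ref{lem:poisson},
\[
\langle Q|\mathcal A|^2\rangle\ll\E(Q|\mathcal A|^2)+\sz(Q)e^{-H/10}\cL^{O(1)},
\]
and the last term is $O(1/\cL)$.

By Lemma \ref{lem:euler}(iii) we may move the contour in \eqref{eq:S}. In the model this gives
\[
\mathcal A=\frac1{2\pi i}\int_{(1/\cL)}\gamma(s)X^sZ(s)\Psi(s-\beta)\,ds,\qquad\Psi(w)=\int\psi(v+x)e^{-wv}dv\ll_n\frac H{(1+\Delta|w|)^n}.
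\]
Write $Z=Z_lZ^>$, where $Z^>$ is independent of $Z_l$ and $Q$. For $s,s'$ on the contour, $\E(Z^>(s)\overline{Z^>(s')})$ equals
\[
\prod_{p>y_l}\Big(1+\frac{\lambda(p)^2}{p^{1+s+\bar s'}}+\frac{\lambda(p)^2-1}{p^{1+2s}}+\frac{\lambda(p)^2-1}{p^{1+2\bar s'}}+O\Big(\frac1{p^2}\Big)\Big).
\]
If $|s|,|s'|\le2$, this is $\ll1+(\Delta|s+\bar s'|)^{-1}$ by \eqref{eq:PNT}. Otherwise it is $\ll\cL^{O(1)}$, which is absorbed by the decay of $\Psi$ because $\Delta\ge\cL^{1/20}$. By H\"older's inequality and Lemma \ref{lem:euler}(i),
\[
\E|QZ_l(s)Z_l(s')|\ll\big\|Q|Z_l(\beta)|^2\big\|_q(2+\Delta|s-\beta|)^{O(1)}(2+\Delta|s'-\beta|)^{O(1)}.
\]
The lemma follows, since $\gamma(s)X^s\ll1$ and
\[
\iint\frac{1+(\Delta|s+\bar s'|)^{-1}}{(1+\Delta|s-\beta|)^2(1+\Delta|s'-\beta|)^2}\,|ds||ds'|\ll\frac{\log(2\cL/\Delta)}{\Delta^2}\ll\frac l{\Delta^2}.\qedhere
\]
\end{proof}

\subsection{Decomposition of $G_d$}

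Fix a smooth $\varphi$ which is $1$ on $(-\infty,1+1/R]$ and $0$ on $[1+2/R,\infty)$. Put $\varphi_j(u)=\varphi(e^ju/\cL)-\varphi(e^{j+1}u/\cL)$. This is supported in $[H/10,H]$ with $H=2\log y_j$. Let $J_0=J-\lceil3\log J\rceil$, and for a smooth kernel $\kappa$ define
\[
I_d(\kappa)=\frac MK\sum_{0\le j<J_0}\int\Theta_d\,\varphi_j\,\kappa\,du,\qquad\mathcal E_d(\kappa)=\frac MK\int_0^\infty\Theta_d(u)\varphi(e^{J_0}u/\cL)\kappa(u)\,du.
\]
The range $u\ge(1+1/R)\cL$ of \eqref{eq:G} is negligible, since $S_\chi(N)\ll e^{-1/N}$. So for $|z|\le2T$
\begin{equation}\label{eq:split}
G_d(z)=I_d(\kappa_z)+\mathcal E_d(\kappa_z)+O(1/X),
\end{equation}
and likewise for $F_d'(z)$ with the kernel $\partial_z\kappa_z$. We call $\kappa$ \emph{admissible} on an interval if it satisfies there
\[
\kappa^{(n)}(u)\ll_n\min(1,Tu/\cL)^2\,(T/\cL+1/u)^n\qquad(n\ge0).
\]
For $|z|\le2T$, the kernel $e^{-2|\Re z|}\kappa_z$ is admissible on $(0,2\cL]$, and $T\partial_z\kappa_z$ is admissible on $(0,\cL/T]$.

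\begin{lemma}\label{lem:edge}
If $\kappa$ is admissible on $(0,\cL/T]$, then $\langle|\mathcal E_d(\kappa)|(1+K^2W^+)\rangle\le B^{-3/2}$. If $\kappa$ is admissible on $(0,2\cL]$, then also $\langle|I_d(\kappa)|^2\rangle\le T^2$.
\end{lemma}

\begin{proof}
For $j<J_0$ apply Lemma \ref{lem:ms} with $l=J$, $Q=M^2$, $\beta=0$ and $\psi=\varphi_j\kappa$. This is allowed because $\log\sz(M^2)\ll J^{-1}\log y_{J_0}$. With Lemma \ref{lem:trunc} we obtain $\langle|I_d(\kappa)|^2\rangle\ll K^{-2}J^3e^{2J}$, which gives the second claim.

Let $Q_0=1+K^2W^+$, so that $\|Q_0\|_2\ll K$ by \eqref{eq:Wmom}. For $J\le l\le\infty$, the quotient $M/M_l$ (with $M_\infty=1$) is a polynomial, and it is independent of $Q_0$ in the model. By \eqref{eq:transfer}, H\"older's inequality and Lemmas \ref{lem:trunc} and \ref{lem:euler}(ii),
\begin{equation}\label{eq:quot}
\langle(Q_0M/M_l)^2\rangle^{1/2}\ll K\|e^{-P_{J,l}(0)}\|_{11/5}+1\ll K\min(e^{l-J},\cL)^{8/5}.
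\end{equation}
Put $J_1=\lceil\frac9{10}\log\cL\rceil$. For $J_0\le j<J_1$ take $l=j+\lceil4\log j\rceil\ge J$. Lemma \ref{lem:ms}, with $Q=M_l^2$ and $\psi=(Te^{-j})^{-2}\varphi_j\kappa$, gives
\[
\Big\langle M_l^2\Big|\int\Theta_d\varphi_j\kappa\,du\Big|^2\Big\rangle^{1/2}\ll j^{O(1)}T^2e^{-2j}.
\]
By Cauchy-Schwarz and \eqref{eq:quot}, these $j$ contribute to $\langle|\mathcal E_d(\kappa)|Q_0\rangle$ an amount
\[
\ll\sum_{j\ge J_0}j^{O(1)}T^2e^{-2j}e^{8(j-J)/5}\ll J^{O(1)}B^{-2}.
\]
What remains of $\mathcal E_d(\kappa)$ is an integral over $u\le2\cL^{1/10}$. By Lemma \ref{lem:Li} and \eqref{eq:quot} with $l=\infty$, it contributes $\ll T^2\cL^{-2+3/10+8/5}$, which tends to $0$ as $X\to\infty$.
\end{proof}

The next lemma is where the shape of $W$ is used.

\begin{lemma}\label{lem:bulk}
Let $0\le j<J_0$. Let $\psi$ be smooth, with support inside that of $\varphi_j$ and with $\psi^{(n)}\ll_n((B+e^j)/\cL)^n$ for $n\ge0$. Then
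\[
\Big\langle\Big|\frac MK\int\Theta_d(u)\psi(u)e^{\beta u}\,du\Big|^2\Big\rangle_*\le
\begin{cases}B^7&\text{if }\beta=0,\\ B^7\min(1,B^2e^j/T)&\text{if }\beta=\pm\alpha.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $r_0=\min(R+1,\lfloor j/h\rfloor+2)$ and $l=r_0h$, and put $Q=M^2\prod_{r_0\le r<R}W_r^+$. Since each $W_r\le1$, we have $M^2W\le Q$. Also
\[
\max(2h,\,j+3\log J)\le l\le j+2h,
\]
and $l\ge j+h$ if the product over $r$ is non-empty. So Lemma \ref{lem:ms} applies, with $H/\Delta\ll B^2$. Taking $q=R/(R-1)$, we find that the left-hand side is $\ll hB^4\|Q|Z_l(\beta)|^2\|_q+1/\cL$.

The norm factors by independence. By \eqref{eq:Wmom}, each $r$ with $r_0\le r<R$ contributes $\ll B^{1/(3R)}$ if $\beta=0$, and $\ll B^{-1+1/(3R)}$ if $\beta=\pm\alpha$. Let $l'=\max(l,Rh)$, so that $|\beta|\log y_{l'}\le1$. By H\"older's inequality and Lemmas \ref{lem:euler} and \ref{lem:trunc}, the primes up to $y_{l'}$ contribute
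\begin{equation}\label{eq:small}
\big\|M^2|Z_{l'}(\beta)|^2\big\|_q\ll\|e^{P_{l',J}(0)}\|_3^2\ll B^2.
\end{equation}
The lemma follows because $B^{r_0-R}\le B^2e^j/T$.
\end{proof}

\section{The Proof of Proposition \ref{prop:large}}

We need a twisted first moment with a shift. The unshifted case is in \cite{RS} and \cite[Proposition 5.1]{LR}.

\begin{lemma}\label{lem:first}
Let $\phi$ be smooth with compact support in $(0,\infty)$, let $X^{1/2}\le Y\le X^{3/2}$ and let $\beta\in\{0,\alpha\}$. Let $1\le l\le J$, and let $Q$ be a polynomial involving only primes $p\le y_l$, with $\sz(Q)\le X^{1/100}$. Then
\[
\frac{2\pi^2}Y\sum_{(-1)^kd\in\mathbb N^\flat}\phi\Big(\frac{|d|}Y\Big)\xi_d(\beta)Q(d)=\sum_\pm\gamma(\pm\beta)\mathcal M(\pm\beta)\int_0^\infty\phi(x)(xY)^{\pm\beta}dx+O(X^{-1/100}),
\]
where $\mathcal M(\pm\beta)=(1+o(1))\,\E^\flat(QZ_l(\pm\beta))$ as $X\to\infty$.
\end{lemma}

\begin{proof}
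Take a smooth $\omega$ with $\omega(u)+\omega(-u)=1$ and $\omega(u)=0$ for $u\le-1$. Since $\Theta_d$ is even,
\[
\xi_d(\beta)=\sum_\pm\int_0^\infty S_{\chi_d}(N)\Big(\frac{|d|}N\Big)^{\pm\beta}\omega\Big(\log\frac{|d|}N\Big)\frac{dN}N.
\]
Only $1/X\le N\ll Y$ matter. For such $N$, and for $\phi_1$ in a bounded family of test functions, we claim that
\begin{equation}\label{eq:sieved}
\sum_d\phi_1\Big(\frac{|d|}Y\Big)Q(d)S_{\chi_d}(N)=\frac Y{2\pi^2}\E^\flat(QS_\chi(N))\int\phi_1+O\big(\sz(Q)Y^{19/20+\varepsilon}\big).
\end{equation}
Write $d=8m$ and $\mu^2(m)=\sum_{a^2\mid m}\mu(a)$. There are $\ll Y^{9/10}$ integers $|m|\ll Y$ divisible by some $a^2$ with $a>Y^{1/10}$. By Lemma \ref{lem:poisson}, the sum of $S_{\chi_{8m}}(N)^2$ over odd $|m|\ll Y$ is $\ll Y^{1+\varepsilon}$. So by Cauchy-Schwarz the terms $a>Y^{1/10}$ fall into the error term.

For $a\le Y^{1/10}$ put $m=a^2m'$. Then
\[
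S_{\chi_{8m}}(N)=\sum_{n\mid a^2}\frac{\mu_f(n)\chi_{8m'}(n)}{\sqrt n}S_{\chi_{8m'}}(N/n),
\]
where $\mu_f$ denotes the coefficients of $1/L(s,f)$. Apply Lemma \ref{lem:poisson} to the sum over $m'$. The errors total $\ll\sz(Q)Y^{9/10+\varepsilon}$. The main terms add up to
\[
\frac Y{16}\int\phi_1\cdot\sum_{\substack{a\le Y^{1/10}\\a\text{ odd}}}\frac{\mu(a)}{a^2}\,\E\big(QS_\chi(N)\bigm|\chi(p)=0\text{ for all }p\mid a\big).
\]
Completing the sum over $a$ costs $O(\sz(Q)Y^{9/10+\varepsilon})$. The completed sum is $8\pi^{-2}\E^\flat(QS_\chi(N))$, because $(p^{-1}-p^{-2})/(1-p^{-2})=1/(p+1)$. This proves \eqref{eq:sieved}.

For $\Re s>0$ let $\mathcal M(s)=\E^\flat(QZ(s))$. For $\Re s\ge-\frac18$, the mean of the Euler factor at $p$ is $1+(\lambda(p)^2-1)p^{-1-2s}+O(p^{-3/2})$. So $\mathcal M(s)$ continues to this half-plane as $L(1+2s,\operatorname{sym}^2f)$ times a holomorphic function which is $O(\sz(Q))$. Shifting the contour in \eqref{eq:S} gives $\E^\flat(QS_\chi(N))\ll\sz(Q)N^{-1/8}$. We may therefore replace $\omega$ by $1$ in the main term, and Mellin inversion gives the stated formula.

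Finally, by \eqref{eq:PNT} the primes $p>y_l$ contribute a factor $1+o(1)$ to $\mathcal M(s)$, uniformly for $\Re s>0$ and $|s|\le2$. The last assertion follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Apply Lemma \ref{lem:first} with $Y=X$, $l=h$, $Q=MW^+$ and a non-zero $\phi$ with $0\le\phi\le1_{[1,2]}$. By independence, \eqref{eq:Wmom} and Lemmas \ref{lem:euler} and \ref{lem:trunc},
\[
\mathcal M(0)\asymp\prod_{r=1}^{R-1}\E^\flat(W_r^+e^{U_r})\asymp h^{1-R}K^{-1}.
\]
Using \eqref{eq:small} we also find
\[
\mathcal M(\pm\alpha)\ll B\prod_{r=1}^{R-1}\E^\flat(W_r^+e^{V_r})\ll BK^{-4}.
\]
Subtracting the case $\beta=0$ from the case $\beta=\alpha$, we get $K^2\langle|G_d(it)|W^+\rangle\gg h^{1-R}$.

Write $I_d=I_d(\kappa_{it})$. By \eqref{eq:split} and Lemma \ref{lem:edge} we may replace $G_d(it)$ by $I_d$ in this bound. Replacing $W^+$ by $W$ then costs $O(K^2Te^{-h^2/4})$, by Cauchy-Schwarz and Lemmas \ref{lem:weight} and \ref{lem:edge}. Thus $\langle|I_d|\rangle_*\ge2B^{-1/2}$.

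By \eqref{eq:split} and Lemma \ref{lem:edge} again, the $d$ with $|G_d(it)|<1/B$ contribute $O(1/B)$ to this mean. On the other hand, Lemma \ref{lem:bulk} with $\psi=\varphi_j$ gives $\langle|I_d|^2\rangle_*\ll J^2B^7$. So by Cauchy-Schwarz the other $d$ have mass $\gg J^{-2}B^{-8}$.
\end{proof}

\section{The Proofs of Propositions \ref{prop:flat} and \ref{prop:growth}}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Put $\Lambda=e^{(1+2/R)|\Re z|}$. We have
\[
\varphi_j\,\partial_z\kappa_z=e^{-j}\Lambda\,(\psi_+e^{\alpha u}-\psi_-e^{-\alpha u}),\qquad\psi_\pm(u)=\Lambda^{-1}\varphi_j(u)\frac{e^ju}\cL e^{\pm u(z-it)/\cL},
\]
and $\psi_\pm$ satisfy the hypotheses of Lemma \ref{lem:bulk}. Since $\langle1\rangle_*\le1$,
\[
\langle|I_d(\partial_z\kappa_z)|\rangle_*\ll\sum_{j\ge0}e^{-j}\Lambda\,(B^9e^j/T)^{1/2}\ll B^{9/2}T^{-1/2}\Lambda .
\]
Lemma \ref{lem:edge} gives $\langle|\mathcal E_d(\partial_z\kappa_z)|\rangle_*\le1/T$, and the result follows.
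\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
By \eqref{eq:split} and Lemma \ref{lem:edge}, $\langle|G_d(z)|\rangle\ll Te^{2|\Re z|}$ for $|z|\le2T$. By the mean value property, the mean of $\max_{|z|\le T}|G_d(z)|e^{-2|\Re z|}$ is $\ll T^3$. So the first assertion fails for $O(X/T^2)$ discriminants.

For the second, put $z_0=B/4+it$ and $s_0=z_0/\cL$. Take a smooth $\omega$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac12,\infty)$, and let
\[
\mathcal Z=\int_0^\infty S_\chi(N)\,\omega\Big(1-\frac{\log N}\cL\Big)N^{-s_0}\frac{dN}N.
\]
With $x=\log(|d|/X)$ we have $|d|^{s_0}\mathcal Z=\int\Theta_d(u)\omega((u-x)/\cL)e^{us_0}du$. Hence $G_d(z_0)-K^{-1}M|d|^{s_0}\mathcal Z$ is given by \eqref{eq:G} with the kernel
\[
\Big(\kappa_{z_0}(u)-\omega\Big(\frac u\cL\Big)e^{us_0}\Big)+\int_0^x\frac1\cL\,\omega'\Big(\frac{u-w}\cL\Big)e^{us_0}\,dw.
\]
The bracket, and the integrand for each $w\in[0,1]$, are $e^{B/8}$ times kernels which are admissible on $(0,2\cL]$ and independent of $d$. So Lemma \ref{lem:edge} gives
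\begin{equation}\label{eq:rest}
\big\langle\big|G_d(z_0)-K^{-1}M|d|^{s_0}\mathcal Z\big|\big\rangle\ll Te^{B/8}.
\end{equation}

It remains to bound $M|\mathcal Z|$ from below. Let $l=\lfloor h/2\rfloor$ and $M'=M_l(s_0,1)$. In the model, \eqref{eq:S} holds on every line $\Re s>0$, so Mellin inversion gives
\[
\gamma(s_0)Z(s_0)-\mathcal Z=\frac1{2\pi i}\int_{(1/\cL)}\gamma(s)Z(s)\Omega(s-s_0)\,ds,
\]
where
\[
\Omega(w)=\int_{\cL/2}^\infty\big(1-\omega(1-v/\cL)\big)e^{wv}dv\ll_n\cL e^{-B/8}(1+\cL|w|)^{-n}.
\]
On the contour, Lemmas \ref{lem:euler} and \ref{lem:trunc} give $\|Z(s)M'\|_2\ll B^{O(1)}(2+\cL|s-s_0|)^{O(1)}$. They also give $\|Z(s_0)M'-1\|_2\ll e^{-l^2}$, since $\sum_{p>y_l}p^{-1-2\Re s_0}\ll e^{-\sqrt B/2}$. Therefore $\|\mathcal ZM'-\gamma(s_0)\|_2\le1/T$.

Only $N\le X^{2/3}$ occur in $\mathcal Z$. Expanding the square and applying Lemma \ref{lem:poisson}, we get
\[
\langle|\mathcal ZM'-\gamma(s_0)|^2\rangle\ll T^{-2}+X^{-1/4}.
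\]
As $\gamma(s_0)=1+o(1)$, we have $|\mathcal ZM'|\ge\frac12$ with $O(X/T^2)$ exceptions. By \eqref{eq:Epos}, \eqref{eq:transfer} and Lemmas \ref{lem:euler} and \ref{lem:trunc},
\[
\langle|M'/M|^2\rangle\le\langle|M'M_J(0,-1)|^2\rangle\ll\|Z_J(0)/Z_l(s_0)\|_4^2+1\ll T^{O(1)}.
\]
So $M|\mathcal Z|\ge e^{-B/50}$ with $O(X/T^2)$ exceptions. Since $|d|^{\Re s_0}\ge e^{B/4}$, the second assertion now follows from \eqref{eq:rest} and Markov's inequality.
\end{proof}

\section{The Proof of Proposition \ref{prop:signs}}

We detect sign changes as in \cite{LR}, and we use the following unconditional result from that paper.

\begin{lemma}[{\cite[Proposition 1.3]{LR}}]\label{lem:LR}
Let $Q=\sum_{m\le X^{1/1092}}q_m\chi(m)$ with $q_m\ll_\varepsilon m^\varepsilon$. Put $b(n)=c(n)Q(\chi_{(-1)^kn})$ for $n\in\mathbb N^\flat$, and $b(n)=0$ otherwise. Then for $1\le y\le X^{1/1092}$
\[
\sum_{X\le x\le2X}\Big|\sum_{x\le n\le x+y}b(n)\Big|\ll X\sqrt y\,\Big(\frac1X\sum_n|b(8n)|^2\Big(\frac nX\Big)^{k-\frac12}e^{-4\pi n/X}\Big)^{1/2}+X^{1-\frac1{2184}+\varepsilon}.
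\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
Take $Q=M_J(0,\frac12)>0$. Its length is $X^{O(J^2e^{-J})}$. Its coefficients are majorized by those of $\prod_p\exp(|a_p(0)|\chi(p)+|b_p(0)|\chi(p^2))$, so that $q_m\ll m^{-1/2+\varepsilon}$. By \eqref{eq:KZ} and Lemmas \ref{lem:first} and \ref{lem:trunc},
\[
\sum_{Y\le n\le2Y}b(n)^2\ll Y\big(1+\E^\flat(Q^2Z_J(0))\big)\ll Y\qquad(X^{1/2}\le Y\le X^{3/2}).
\]
The other $n$ are negligible in Lemma \ref{lem:LR}, as $c(n)\ll n^{1/2}$ and $Q^2\le X^{1/100}$. Hence, for each fixed $y$,
\begin{equation}\label{eq:short}
\sum_{X\le x\le2X}\Big|\sum_{x\le n\le x+y}b(n)\Big|\ll X\sqrt y.
\end{equation}

By \eqref{eq:Epos}, \eqref{eq:transfer} and Lemma \ref{lem:trunc},
\[
\langle(M/Q^2)^R\rangle\le\big\langle\big(M\,M_J(0,-\tfrac12)^2\big)^R\big\rangle\ll1.
\]
So $Q^2\ge M/B$ with $O(X/T)$ exceptions. If $d$ is not an exception and $F_d(0)\ge\delta$, then $b(|d|)^2\ge C_gK\delta/B\ge\delta$. Thus the set $\mathcal B$ of $n\in[X,2X]$ with $|b(n)|\ge\sqrt\delta$ has at least $\eta X/2$ elements.

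Sum $\#(\mathcal B\cap[x,x+y])$ over the integers $x\in[X,2X-y]$. The total is at least $\eta Xy/3$. At most $(y+1)\mathcal S(X)$ of the intervals contain coefficients of both signs, and each of them contributes at most $y+1$. In the other intervals there is no cancellation in the sum of $b(n)$, because $Q>0$. By \eqref{eq:short} they contribute $O(X\sqrt{y/\delta})$. Therefore
\[
\tfrac13\eta Xy\le(y+1)^2\mathcal S(X)+O\big(X\sqrt{y/\delta}\big).
\]
Taking $y=\lceil C\eta^{-2}\delta^{-1}\rceil$ with $C$ large, we obtain $\mathcal S(X)\gg\eta^3\delta X$.
\end{proof}

\end{document}
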